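# Dense embeddings of limit groups by a single deformation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *limit group* is a finitely generated group each of whose finite subsets is mapped injectively by some homomorphism to a free group. It is natural to ask whether a topological group with a dense free subgroup must contain dense limit groups as well. Breuillard, Gelander, Souto and Storm [BGSS] studied this question for surface groups, and for general limit groups inside connected Lie groups. Barlev and Gelander [BG] attached to each nonabelian limit group $L$ an integer $d(L)\ge2$, recalled in Section 2. Their main result has a compact part and an algebraic part.

**Theorem 1.1.** *Let $L$ be a nonabelian limit group and let $2\le r\le d(L)$. If $F$ is a free subgroup of rank $r$ in a compact group $G$, then $L$ has an embedding in $G$ whose image has $F$ in its closure.*

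**Theorem 1.2.** *Let $L$ and $r$ be as above, and let $\mathbb G$ be an algebraic group over a local field $k$ of characteristic $0$. If $F_r$ embeds densely in $\mathbb G(k)$, then so does $L$.*

The bound $r\ge2$ is implicit in [BG], and the circle group shows that it is needed.

We give self-contained proofs of both parts. The main simplification is that Theorem 1.2 is an instance of a fact about arbitrary finitely generated groups. Call a sequence of homomorphisms *eventually faithful* if each nontrivial element is killed by only finitely many of its terms.

**Theorem 1.3.** *Let $\mathbb G$ and $k$ be as above. Suppose that a finitely generated group $\Gamma$ has an eventually faithful sequence of homomorphisms to $\mathbb G(k)$, all with dense image. Then $\Gamma$ embeds densely in $\mathbb G(k)$.*

In particular, the following corollary no longer depends on Sela's structure theory of limit groups.

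**Corollary 1.4.** *If $F_2$ embeds densely in $\mathbb G(k)$, then so does every nonabelian limit group.*

It was conjectured in [BG, Conjecture 1.1] that this holds in every locally compact group. A short example shows that some hypothesis on the ambient group is necessary.

**Theorem 1.5.** *There is a locally compact group in which $F_2$ embeds densely and the limit group $\mathbb Z^2*\mathbb Z^2$ does not.*

The proof of Theorem 1.2 in [BG] builds $L$ from a free group by a chain of splittings. It embeds the groups of the chain one after another, each time deforming along the Zariski closure of an edge group. To preserve density it invokes the Frattini theory of $p$-adic analytic groups, Whitney's finiteness theorem, and the analysis of dense subgroups in [BGSS, Section 6], which in turn rests on [BrG].

We deform only once, inside a smallest variety that contains infinitely many of the given homomorphisms. Baire's theorem has been applied to representation varieties of limit groups before: by Bestvina and Feighn, with no density requirement (see [W, Lemma 2.2]), and in [BGSS], for connected Lie groups. The point of our choice of variety is that one of the given dense homomorphisms is automatically a smooth point of it. Density then becomes a local question, which we settle by elementary Lie theory. The real case uses Zassenhaus's idea of contracting commutators; Lemma 5.1 is close to [G, Proposition 1.8].

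For Theorem 1.1 we claim no new mechanism. Section 4 is the recurrence argument of [BGSS, Section 3] and [BG, Section 5], condensed so that one identity gives faithfulness and density for both types of splitting. The facts in Section 3 are known ([B], [CG, 4.12]). We prove them by a leading-term computation in the manner of Shalen [Sh].

## 2. Limit groups

Limit groups inherit *commutative transitivity* from free groups: the centralizer of a nontrivial element is abelian. Hence, in any subgroup of a limit group, a maximal abelian subgroup is the centralizer of each of its nontrivial elements.

**Definition 2.1** ([CG]). A *generalized double* over a limit group $L$ is an epimorphism $\varphi:L'\to L$, where
$$L'=A*_CB\qquad\text{or}\qquad L'=\langle A,t\mid tct^{-1}=\alpha(c),\ c\in C\rangle ,$$
subject to the following conditions:

- the vertex groups are finitely generated, and $\varphi$ is injective on each of them;
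- the edge group is nontrivial, and both of its embedded copies are maximal abelian in their vertex groups.

By [Se] and [CG], every limit group $L$ admits a chain of generalized doubles
$$L=L_0\to L_1\to\dots\to L_j=F_s. \tag{1}$$
The number $d(L)$ is the largest $s$ that occurs. We need this structure theorem only to give $d(L)$ its meaning.

For $s\ge2$, write $F_s=\langle x_1,\dots,x_s\rangle$. The retraction
$$F_{s+1}=F_s*_{\langle x_1\rangle}\langle x_1,x_{s+1}\rangle\longrightarrow F_s,\qquad x_{s+1}\mapsto x_2, \tag{2}$$
is a generalized double. So whenever $2\le r\le d(L)$, there is a chain (1) ending in $F_r$.

## 3. Baumslag's lemma and Dehn twists

**Lemma 3.1.** *Let $z\neq1$ and $g_0,\dots,g_m$ be elements of a limit group, with $m\ge1$, and let $e_1,\dots,e_m\in\{\pm1\}$. Suppose that $[g_i,z]\ne1$ whenever $0<i<m$ and $e_i\ne e_{i+1}$. Then*
$$w_n=g_0z^{e_1n}g_1\cdots z^{e_mn}g_m\ne1\qquad\text{for all large } n.$$

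*Proof.* Apply a homomorphism to a free group that kills neither $z$ nor the commutators in the hypothesis. Realize its image as a Schottky subgroup of $\mathrm{SL}_2(\mathbb R)$, with $z=\mathrm{diag}(\lambda,\lambda^{-1})$ and $|\lambda|>1$. Index the two coordinates by $+1,-1$, and let $P_{+1},P_{-1}$ be the coordinate projections. Then
$$\lambda^{-mn}w_n\longrightarrow g_0P_{e_1}g_1\cdots P_{e_m}g_m .$$
It suffices to show that the $(e_i,e_{i+1})$ entry of $g_i$ is nonzero for $0<i<m$. The limit is then nonzero, and $\|w_n\|\to\infty$.

If some entry of $g_i$ vanishes, then $z$ and $g_izg_i^{-1}$ share an eigenline. They generate a solvable, hence cyclic, subgroup of the free group. Maximal cyclic subgroups of free groups are malnormal, so $g_i$ commutes with $z$. Then $g_i$ is diagonal and $e_i=e_{i+1}$, so the required entry is still nonzero. ∎

Given a generalized double $\varphi:L'\to L$, fix $1\neq c\in C$ and put $z=\varphi(c)$. The *Dehn twist* $\tau\in\mathrm{Aut}(L')$ is the identity on $A$. It sends $b\mapsto cbc^{-1}$ for $b\in B$ in the amalgam case, and $t\mapsto tc$ in the HNN case.

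**Lemma 3.2.** *The sequence of epimorphisms $\varphi\tau^n:L'\to L$ is eventually faithful.*

*Proof.* Write $\gamma\ne1$ as $a_0b_1a_1\cdots b_ma_m$, respectively $a_0t^{e_1}a_1\cdots t^{e_m}a_m$, with $a_i\in A$, $b_i\in B$, $e_i=\pm1$ and $m$ minimal. If $m=0$, then $\varphi\tau^n(\gamma)=\varphi(\gamma)\ne1$. Otherwise $\varphi\tau^n(\gamma)$ has the form in Lemma 3.1, and we check the coefficients that lie between powers of $z$ of opposite sign.

In the amalgam case these are images of elements of $A\setminus C$ or $B\setminus C$, by minimality of $m$. In the HNN case they are $\varphi(a_i)$ with $a_i\notin C$, or $\varphi(t^{-1}a_it)$ with $a_i\notin\alpha(C)$. The last element commutes with $z$ only if $\varphi(a_i)$ commutes with $\varphi(\alpha(c))$.

Since $\varphi$ is injective on vertex groups and the edge groups are maximal abelian in them, none of these coefficients commutes with $z$. So Lemma 3.1 applies. ∎

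**Corollary 3.3.** *If $L$ is a nonabelian limit group and $2\le r\le d(L)$, there is an eventually faithful sequence of epimorphisms $L\to F_r$.*

*Proof.* As $L$ is countable, it suffices to find, for each finite $S\subset L\setminus\{1\}$, an epimorphism that kills no element of $S$. Apply Lemma 3.2 successively to the arrows of a chain (1) ending in $F_r$. ∎

**Remark 3.4.** For $r=2$ the chain (1) is unnecessary. Add a nontrivial commutator to $S$. The definition of a limit group gives an epimorphism $L\to F_s$ killing no element of $S$, and necessarily $s\ge2$. Now apply Lemma 3.2 to the maps (2).

## 4. The compact case

*Proof of Theorem 1.1.* We induct along a chain (1) ending in $F$. It suffices to show that if $L\le G$ is a limit group and $\varphi:L'\to L$ is a generalized double, then some embedding $L'\to G$ has $L$ in the closure of its image.

Take $z,\tau$ as in Section 3 and let $K=\overline{\langle z\rangle}$. A nonempty closed subsemigroup of a compact group is a subgroup, so every tail $\{z^n:n\ge N\}$ is dense in $K$. Each $u\in K$ centralizes $\varphi(C)$. It therefore defines a homomorphism $h_u:L'\to G$ by
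$$h_u|_A=\varphi|_A,\qquad h_u(b)=u\varphi(b)u^{-1}\quad\text{or}\quad h_u(t)=\varphi(t)u .$$
This family is continuous in $u$ and satisfies
$$h_1=\varphi,\qquad h_u\circ\tau^n=h_{uz^n}. \tag{3}$$

For $\gamma\ne1$, the open set $\{u\in K:h_u(\gamma)\ne1\}$ contains a tail, by (3) and Lemma 3.2, so it is dense. By Baire's theorem some $h_u$ is faithful.

By (3) again, all the maps $h_{uz^n}$ have image $h_u(L')$. The elements $uz^n$ come arbitrarily close to $1$, so $L=h_1(L')\subset\overline{h_u(L')}$. ∎

## 5. The algebraic case

### 5.1. Deforming a dense subgroup

**Lemma 5.1.** *Let $G$ be a connected, simply connected real Lie group with Lie algebra $\mathfrak g$. There is an open neighborhood $\Omega$ of $0$ in $\mathfrak g$ with the following property. If a proper closed subgroup $H$ contains $e^{X_1},\dots,e^{X_d}$ for some basis $X_1,\dots,X_d\in\Omega$ of $\mathfrak g$, then $\chi(H)\subset\mathbb Z$ for some nonzero continuous homomorphism $\chi:G\to\mathbb R$.*

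*Proof.* Fix a norm on $\mathfrak g$. Take for $\Omega$ a ball about $0$ on which $\exp$ is a chart, so small that for $X,Y\in\Omega$:

- (a) $\mathrm{ad}\,X=\log \mathrm{Ad}(e^X)$, a convergent power series in $\mathrm{Ad}(e^X)-1$ with no constant term;
- (b) $e^Xe^Ye^{-X}=e^Ze^Y$ with $|Z|\le|Y|/2$, and $\mathrm{Ad}(e^X)Y$ is the sum of the Campbell–Hausdorff series $Z+Y+\frac12[Z,Y]+\cdots$.

The inequality can be arranged because $Z$ is a smooth function of $(X,Y)$ that vanishes when $X=0$ or $Y=0$, so that $|Z|=O(|X||Y|)$.

Replace $H$ by a proper closed subgroup containing it, of the largest possible dimension. Its Lie algebra $\mathfrak h\ne\mathfrak g$ is invariant under each $\mathrm{Ad}(e^{X_i})$, so it is an ideal by (a). Thus $Q=G/H^\circ$ is a simply connected Lie group, and $\Lambda=H/H^\circ$ is a discrete subgroup of it.

The set $\{Y\in\Omega\setminus\mathfrak h:e^Y\in H\}$ contains some $X_i$. By the closed subgroup theorem, its distance $\varepsilon$ from $0$ is positive. Choose $Y$ in this set with $|Y|<2\varepsilon$, and apply (b) with $X=X_i$. Then $e^Z\in H$ and $|Z|<\varepsilon$, so $Z\in\mathfrak h$. Hence $\mathrm{Ad}(e^{X_i})Y\equiv Y\pmod{\mathfrak h}$, and (a) gives $[X_i,Y]\in\mathfrak h$. This holds for every $i$, so the image $T$ of $e^{\mathbb RY}$ in $Q$ is central.

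The subgroup $\Lambda T$ is closed, being the product of $\Lambda$ and the compact image of $e^{[0,1]Y}$. Its preimage in $G$ has larger dimension than $H$, so $\Lambda T=Q$. Since $\Lambda$ is countable, $\dim Q=1$. Therefore $Q\cong\mathbb R$, and we can scale this isomorphism so that it carries $\Lambda$ into $\mathbb Z$. ∎

**Proposition 5.2.** *Let $G$ be a Lie group and $M$ an analytic manifold, both over $\mathbb R$ or both over $\mathbb Q_p$. Let $\Gamma$ be finitely generated, and let $\rho_x:\Gamma\to G$, $x\in M$, be homomorphisms such that each map $x\mapsto\rho_x(\gamma)$ is analytic. If $\rho_o$ has dense image for some $o\in M$, then so does $\rho_x$ for all $x$ near $o$ outside a meager set.*

*Proof over $\mathbb Q_p$.* We use an exponential chart [Bo]. This is an analytic diffeomorphism $X\mapsto e^X$ from a $\mathbb Z_p$-lattice in $\mathfrak g$ onto an identity neighborhood, whose differential at $0$ is the identity, and which satisfies $e^{nX}=(e^X)^n$ for $n\in\mathbb Z$.

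By density there are $\gamma_1,\dots,\gamma_d$ for which the vectors $X_i(x)=\log\rho_x(\gamma_i)$ are defined and form a basis of $\mathfrak g$ for $x$ near $o$. The group $H_x=\overline{\rho_x(\Gamma)}$ contains $e^{\mathbb Z_pX_i(x)}$. The map
$$(x,s)\longmapsto\big(x,\ e^{s_1X_1(x)}\cdots e^{s_dX_d(x)}\big),\qquad s\in\mathbb Z_p^d,$$
has invertible differential at $(o,0)$. By the inverse function theorem, a fixed identity neighborhood $U$ lies in $H_x$ for all $x$ near $o$.

For $x$ still closer to $o$, we have $\rho_o(\gamma)\in\rho_x(\gamma)U\subset H_x$ for every $\gamma$ in a finite generating set. Hence $H_x\supset\overline{\rho_o(\Gamma)}=G$.

*Proof over $\mathbb R$.* We may take $M$ to be a ball. Then $\rho_x(\Gamma)$ meets every component of $G$, because $\rho_o(\Gamma)$ does. Let $\tilde G$ be the universal cover of $G^\circ$. Let $\Delta$ consist of all continuous lifts $M\to\tilde G$ of those maps $x\mapsto\rho_x(\gamma)$ that take values in $G^\circ$. This is a countable group of analytic maps, and $\Delta(x)=\{\delta(x):\delta\in\Delta\}$ is the full preimage of $\rho_x(\Gamma)\cap G^\circ$. So $\rho_x(\Gamma)$ is dense in $G$ exactly when $\Delta(x)$ is dense in $\tilde G$.

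Let $\Omega$ be given by Lemma 5.1 for $\tilde G$. Since $\Delta(o)$ is dense, after shrinking the ball we can choose $\delta_1,\dots,\delta_d\in\Delta$ whose values at each $x\in M$ are the exponentials of a basis lying in $\Omega$.

Let $\pi:\tilde G\to\mathfrak g/[\mathfrak g,\mathfrak g]\cong\mathbb R^m$ be the abelianization map. Every continuous homomorphism $\tilde G\to\mathbb R$ is $\pi$ followed by a linear form. Reordering and shrinking again, we may assume that $\pi\delta_1(x),\dots,\pi\delta_m(x)$ is a basis of $\mathbb R^m$ for all $x\in M$.

For $\nu\in\mathbb Z^m\setminus\{0\}$, let $\ell_{\nu,x}$ be the linear form with values $\nu_1,\dots,\nu_m$ on this basis. It depends analytically on $x$. As $\Delta(o)$ is dense, there is $\delta_\nu\in\Delta$ such that the analytic function
$$\theta_\nu(x)=\ell_{\nu,x}\big(\pi\delta_\nu(x)\big)$$
satisfies $\theta_\nu(o)\notin\mathbb Z$. The closed set $\theta_\nu^{-1}(\mathbb Z)$ has empty interior, since otherwise $\theta_\nu$ would be a constant integer on an open set, and hence on $M$.

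If $\Delta(x)$ is not dense, Lemma 5.1 gives a nonzero linear form that is integral on $\pi(\Delta(x))$. This form is one of the $\ell_{\nu,x}$. So $x$ lies in the meager set $\bigcup_\nu\theta_\nu^{-1}(\mathbb Z)$. ∎

### 5.2. The proofs of Theorems 1.2 and 1.3

*Proof of Theorem 1.3.* Fix $q$ generators of $\Gamma$, and regard the given homomorphisms $f_n$ as $k$-points of $\mathbb G^q$. By Noetherianity, there is a minimal Zariski $k$-closed subset $V\subset\mathbb G^q$ containing $f_n$ for infinitely many $n$. Give it the reduced structure. By minimality,
$$\text{a proper closed subset of }V\text{ contains }f_n\text{ for only finitely many }n. \tag{4}$$

It follows from (4) that $V$ is irreducible and that every relation of $\Gamma$ holds on all of $V$. Thus $V(k)\subset\mathrm{Hom}(\Gamma,\mathbb G(k))$. In characteristic $0$ the singular locus of $V$ is a proper closed subset. By (4) again, some $f_n$ lies in the set $M$ of smooth $k$-points of $V$. The set $M$ is a $k$-analytic manifold, and the evaluation maps $\rho\mapsto\rho(\gamma)$ are analytic on it.

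For $\gamma\ne1$, the equation $\rho(\gamma)=1$ defines a closed subset $V_\gamma\subset V$, which is proper because the sequence is eventually faithful. The set $V_\gamma\cap M$ has empty interior in $M$. Indeed, near any of its points it lies in the zero set of a nonzero element of the local ring of $V$, and at a smooth point such an element has a nonzero Taylor series. So the nonfaithful points of $M$ form a meager set.

The field $k$ is a finite extension of $\mathbb R$ or of some $\mathbb Q_p$. View $M$ and $\mathbb G(k)$ as manifolds over that field. By Proposition 5.2, the points near $f_n$ with nondense image also form a meager set. Baire's theorem gives a point of $M$ that is faithful and has dense image. ∎

*Proof of Theorem 1.2 and Corollary 1.4.* Compose the epimorphisms of Corollary 3.3, or those of Remark 3.4 when $r=2$, with a dense embedding $F_r\to\mathbb G(k)$. Then apply Theorem 1.3. ∎

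## 6. The proof of Theorem 1.5

Let $P$ be the free pro-$p$ group on $x,y$. We use two standard facts [RZ]: the abstract group $\langle x,y\rangle$ is free of rank $2$, and every closed subgroup of $P$ is a free pro-$p$ group.

Define $\pi:P\to\mathbb Z_p$ by $\pi(x)=1$ and $\pi(y)=0$. Put
$$N=\ker\pi,\qquad G=\pi^{-1}(\mathbb Z)=N\rtimes\langle x\rangle .$$
Give $G$ the locally compact group topology in which the compact group $N$ is open. The conjugates $x^nyx^{-n}$, $n\in\mathbb Z$, generate a dense subgroup of $N$, so $\langle x,y\rangle$ is dense in $G$.

Let $A\le G$ be isomorphic to $\mathbb Z^2$. Its closure $\bar A$ in $P$ is an abelian free pro-$p$ group, so $\bar A\cong\mathbb Z_p$. Since $\pi(A)\subset\mathbb Z$, the map $\pi$ is not injective on $\bar A$. A continuous homomorphism $\mathbb Z_p\to\mathbb Z_p$ is either injective or zero, so $A\le N$. Consequently every copy of $\mathbb Z^2*\mathbb Z^2$ in $G$ lies in the proper closed subgroup $N$.

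Finally, $\mathbb Z^2*\mathbb Z^2$ is a limit group: applying $(a,b)\mapsto a+nb$ to both factors gives an eventually faithful sequence of maps onto $\mathbb Z*\mathbb Z$. ∎
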